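\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}

\title{On the exact size of the Frauchiger--Renner contradiction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the argument of Frauchiger and Renner, a prediction about an isolated laboratory is handed along a chain of four agents and is then refuted with probability $1/12$. Bernal objected that the announcement which starts the reasoning also changes the state of that laboratory.

We prove a sharp form of this observation for chains of any number $n$ of agents, in any dimension. The probability of the contradiction is at most $\cos^{2k}(\pi/2k)$ times the change of probability caused by the announcement, where $k=\lfloor n/2\rfloor$, and the constant is optimal. We also determine the largest possible probability of the contradiction, known as the Hardy--Tsirelson bound of the $n$-cycle. It has a closed form for odd $n$. For even $n$ it is the maximum of an explicit trigonometric problem and is attained in dimension four, but for $n\ge6$ not by Hardy's ladder.
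\end{abstract}

\section*{Introduction}

Frauchiger and Renner \cite{fr} consider agents who apply quantum theory to each other (assumption Q), adopt each other's certainties (assumption C) and accept that outcomes are unique (assumption S). In their experiment these agents become certain of a statement that is sometimes seen to be false.

Bernal \cite{bernal} singled out the step in which the state of an isolated laboratory is kept unchanged. He argued that hearing an outside agent's result amounts to an indirect measurement of the laboratory. His analysis is qualitative and concerns one experiment. It leaves open how small this effect can be made in another experiment, and how often the step can fail.

Several papers treat general chains of agents. Vilasini and Woods \cite{vw} give rules that avoid the contradiction, and Nurgalieva and Vilasini \cite{nv} show that it requires logical contextuality. Walleghem et al.\ \cite{wwys} construct paradoxes from cycles of $n$ measurements. Mordarski and Akhalwaya \cite[Theorem 3(iii)]{ma} study the same chains as we do, and identify the probability of the contradiction with the cost of the borrowed certainty. They also relate the information an observer gains to the damage done to a record.

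Maximizing this probability is the problem of the Hardy--Tsirelson bounds, posed by Santos and Amaral \cite{sa}, who give quantum examples for every $n$; see also \cite{lsw}. For $n=4$ the answer is Hardy's $(5\sqrt5-11)/2$ \cite{hardy,rls}. For even $n$ the standard example is the two-qubit ladder \cite{ladder}. Cabello et al.\ \cite{cbtb} report the maxima $1/9$, $1/5$ and $(1+16/\sqrt{27})^{-1}\approx0.2451$ for $n=5,7,9$, and prove that the limit is $1/2$. Our formula confirms the first two and gives $0.2574$ for the third (we believe this number was already found numerically in \cite{sa}). We know of no earlier matching upper bound for general $n$.

In section \ref{setting} we describe the experiments and state two theorems. Section \ref{proof} turns a chain into a spherical polygon and settles odd $n$. Section \ref{even} deals with even $n$, where the main difficulty lies. In section \ref{info} we return to Bernal's observation and prove its sharp form.

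\section{The ``Gedankenexperiment'' and the theorems}\label{setting}

A \emph{chain} of length $n\ge4$ consists of a unit vector $\psi$ and orthogonal projectors $P_1,\dots,P_n$, on a Hilbert space of any dimension, such that
\begin{equation}\label{chain}
[P_1,P_n]=0,\qquad [P_i,P_{i+1}]=0,\qquad P_{i+1}P_i\psi=P_i\psi\qquad(1\le i<n).
\end{equation}
Mixed states are included by purification. The projector $P_i$ is a statement about the outcome of agent $i$. If she finds it true, Q makes her certain of $P_{i+1}$. By repeated use of C, whoever hears agent 1 announce $P_1$ becomes certain of $P_n$. Put
\[
x=\|(1-P_n)P_1\psi\|^2,\qquad \delta=\|(1-P_2)\psi\|^2 .
\]
Thus $x$ is the probability that the prediction is made and refuted. The announcement raises the probability of $P_2$ from $1-\delta$ to $1$.

In \cite{fr}, with the notation of \cite{bernal}, the laboratories $\bar L$ and $L$ are in the state
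\[
\psi=\tfrac1{\sqrt3}\left(|\bar h\rangle|z=-\tfrac12\rangle+|\bar t\rangle|z=+\tfrac12\rangle+|\bar t\rangle|z=-\tfrac12\rangle\right).
\]
Agents $1,2,3,4$ are $\bar W,F,\bar F,W$. Their projectors are those onto
\[
|\bar h\rangle-|\bar t\rangle,\qquad |z=+\tfrac12\rangle,\qquad |\bar t\rangle,\qquad |z=+\tfrac12\rangle+|z=-\tfrac12\rangle ,
\]
each acting on its own laboratory. Here $x=1/12$ and $\delta=2/3$.

Every chain can be run as an experiment of this kind, by the measure-and-undo method of \cite{wwys}. Give agent $i$ a memory qubit with bit flip $X_i$. Her measurement is $U_i=P_i\otimes X_i+(1-P_i)\otimes1$, and $U_i^2=1$. Agent $n-1$ measures first. Then, for $j=n-2,\dots,1$, agent $j$ measures and the measurement of agent $j+1$ is undone. Finally agent 1 announces her result and agent $n$ measures. Neighbouring $U_i$ commute, so the evolution between the first and the last measurement is $U_1U_{n-1}$. It commutes with $P_n$, which plays the role of the isolation of $L$. The total evolution is $U_nU_1$, so the two public records refute the prediction with probability $x$.

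Let $\gamma_n$ be the supremum of $x$ over all chains of length $n$, and let $\Gamma_n=\gamma_n/(1-\gamma_n)$. We describe it by means of right-angled paths on the sphere. For $\theta=(\theta_0,\dots,\theta_n)\in(-\pi/2,\pi/2)^{n+1}$, write $c_i,s_i,t_i$ for the cosine, sine and tangent of $\theta_i$, and set
\[
\Gamma(\theta)=\prod_{i=0}^n c_i,\qquad x(\theta)=\frac{\Gamma(\theta)}{1+\Gamma(\theta)},\qquad \omega(\theta)=x(\theta)\,t_0t_n .
\]
From an orthonormal frame $(u_0,e_0,f_0)$ of $\mathbb R^3$, define further frames by
\begin{equation}\label{frames}
u_{i+1}=c_iu_i+s_ie_i,\qquad e_{i+1}=f_i,\qquad f_{i+1}=-s_iu_i+c_ie_i .
\end{equation}
We call $\theta$ \emph{closed} if
\begin{equation}\label{closed}
u_{n+1}=-u_0,\qquad \ip{e_0}{f_{n+1}}+\omega=0 .
\end{equation}
This does not depend on the initial frame.

\begin{theorem}\label{main}
For every $n\ge4$, $\gamma_n$ is the maximum of $x(\theta)$ over closed $\theta$, and it is attained by a chain in $\mathbb R^4$. Moreover:
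\begin{enumerate}
\item[(a)] If $n$ is odd, the maximum is attained in $\mathbb R^3$, and
\[
\Gamma_n=\left(\cos\frac{2\pi}{n+1}\right)^{(n+1)/2}.
\]
\item[(b)] If $n$ is even, then
\[
R_n\le\Gamma_n\le R_n+O(n^{-4}),\qquad R_n=\left(2\cos\frac{\pi}{n+1}-1\right)^{n+1}.
\]
For every maximizer, $|t_{i-1}t_{i+1}|/c_i+t_i^2$ is independent of $i$ for $2\le i\le n-2$.
\item[(c)] If $n\ge6$ is even, no two-qubit Hardy ladder attains $\gamma_n$.
\end{enumerate}
\end{theorem}

In particular $\gamma_n=\frac12-\frac{\pi^2}{4n}+O(n^{-2})$. For six agents, (b) gives $\gamma_6>0.1757$, while the best ladder gives about $0.1746$.

\begin{theorem}\label{second}
Let $k=\lfloor n/2\rfloor$. Every chain of length $n$ satisfies
\[
x\le\delta\,\cos^{2k}\frac{\pi}{2k},
\]
and for each $n\ge4$ the constant is the best possible.
\end{theorem}

Both theorems concern a single chain of exact inferences. Arguments that combine the premises of several agents, such as \cite{ghz}, are not covered. For general even $n$ we obtain an exact finite formula, but no closed form.

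\section{The proof}\label{proof}

We often use the following consequence of the concavity of $\log\cos$:
\begin{equation}\label{jensen}
\phi_1,\dots,\phi_k\in[0,\tfrac\pi2),\quad \sum_j\phi_j\ge\Phi\ge0\quad\Longrightarrow\quad\prod_j\cos\phi_j\le\cos^k\frac{\Phi}{k}.
\end{equation}

A \emph{configuration} consists of a unit vector $\psi$ and vectors $v_0,\dots,v_{n+1}$ in a real Hilbert space such that, with $p_i=\ip{\psi}{v_i}$,
\begin{equation}\label{config}
v_{n+1}=\psi-v_0,\qquad \ip{v_i}{v_j}=p_i\quad(i\le j\le i+2),\qquad \ip{v_1-v_0}{v_{n+1}-v_n}\ge0 .
\end{equation}

\begin{lemma}\label{lconfig}
Every chain gives a configuration with $p_0=x$ and $p_2=1-\delta$, in which the last condition is an equality.
\end{lemma}

\begin{proof}
Put $P_0=P_1(1-P_n)$, $P_{n+1}=1-P_0$ and $v_i=P_i\psi$, and use the real part of the inner product. Since $P_0\le P_1$ and $P_n\le P_{n+1}$, for all $0\le i\le n$ we have $P_{i+1}v_i=v_i=P_iv_{i+1}$. Hence $\ip{v_i}{v_{i+1}}=\|v_i\|^2=p_i$ and
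\[
\ip{v_i}{v_{i+2}}=\ip{v_i}{P_{i+1}v_{i+2}}=\ip{v_i}{v_{i+1}}=p_i .
\]
Finally, $v_1-v_0=P_1P_n\psi$ is orthogonal to $v_{n+1}-v_n=(1-P_1)(1-P_n)\psi$.
\end{proof}

Consider a configuration with $x:=p_0>0$. Since $p_{i+1}-p_i=\|v_{i+1}-v_i\|^2$, we have $x=p_0\le\dots\le p_{n+1}=1-x$. Put $q_i=1-p_i$, $r_i=\sqrt{p_i/q_i}$ and $w_i=\psi-v_i$, and define unit vectors $u_i\perp\psi$ by
\begin{equation}\label{vu}
v_i/p_i=\psi+u_i/r_i,\qquad\text{or equivalently}\qquad w_i/q_i=\psi-r_iu_i .
\end{equation}
The first two conditions in (\ref{config}) say that $r_{n+1}=1/r_0$, $u_{n+1}=-u_0$, and $\ip{u_i}{u_j}=r_i/r_j$ for $i\le j\le i+2$. Let $\theta_i\in[0,\pi/2)$ be the angle between $u_i$ and $u_{i+1}$. Then
\begin{equation}\label{angles}
c_i=\frac{r_i}{r_{i+1}},\qquad \ip{u_{i-1}}{u_{i+1}}=c_{i-1}c_i,\qquad \Gamma(\theta)=r_0^2=\frac{x}{1-x}.
\end{equation}

If all the angles are positive, let $e_i$ and $f_{i+1}$ be the unit tangents at the start and at the end of the arc from $u_i$ to $u_{i+1}$:
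\begin{equation}\label{tangents}
u_{i+1}=c_iu_i+s_ie_i,\qquad u_i=c_iu_{i+1}-s_if_{i+1}.
\end{equation}
By (\ref{angles}), $e_i\perp f_i$ for $1\le i\le n$. So we have a right-angled path joining two antipodes, on a sphere of arbitrary dimension. Equations (\ref{vu}) and (\ref{tangents}) give
\begin{equation}\label{steps}
\frac{v_i}{p_i}=\frac{v_{i+1}}{p_{i+1}}-\frac{t_i}{r_{i+1}}f_{i+1},\qquad \frac{w_{i+1}}{q_{i+1}}=\frac{w_i}{q_i}-r_it_ie_i .
\end{equation}
Put $A=e_0+r_0t_0w_0$ and $B=f_{n+1}+r_0t_nw_0$. Using (\ref{steps}), $1/q_1-1/q_0=r_0^2t_0^2$ and $1/p_n-1/p_{n+1}=r_0^2t_n^2$, we find
\begin{equation}\label{AB}
v_1-v_0=q_1r_0t_0A,\qquad v_{n+1}-v_n=p_nr_0t_nB,\qquad \ip AB=\ip{e_0}{f_{n+1}}+\omega .
\end{equation}
The last condition in (\ref{config}) therefore reads $\ip{e_0}{f_{n+1}}\ge-\omega$.

\begin{lemma}\label{lreal}
Every closed $\theta$ gives a chain in $\mathbb R^4$ with angles $|\theta_i|$ and $x=x(\theta)$. Conversely, if a chain in $\mathbb R^4$ has $0<p_0<\dots<p_{n+1}$, then its angles, with suitable signs, are closed.
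\end{lemma}

\begin{proof}
In $\mathbb R\psi\oplus\mathbb R^3$, put $r_0=\sqrt{\Gamma(\theta)}$, $r_{i+1}=r_i/c_i$ and $p_i=r_i^2/(1+r_i^2)$, and define $v_i,w_i$ by (\ref{vu}). Then $v_{n+1}=w_0$, and (\ref{tangents})--(\ref{AB}) hold whatever the signs of the angles. The vectors $v_i,f_i,w_i,e_i$ form an orthogonal basis. Let $P_i$ project onto $\spn(v_i,f_i)$, so that $P_i\psi=v_i$.

By (\ref{steps}), $v_i\in\ran P_{i+1}$, while $f_i=e_{i+1}\in\ker P_{i+1}$. So $P_{i+1}$ preserves $\ran P_i$, the two projectors commute, and $P_{i+1}P_i\psi=P_i\psi$.

The vectors $A$ and $B$ are nonzero and orthogonal to $v_0$. By (\ref{steps}), $A$ is orthogonal to $w_1$ and $e_1$, and $B$ to $v_n$ and $f_n$. Also $v_0\in\ran P_1$ and $v_0=w_{n+1}\in\ker P_n$. Hence
\[
\ran P_1=\spn(v_0,A),\qquad \ker P_n=\spn(v_0,B).
\]
As $\theta$ is closed, $A\perp B$, so $A\in\ran P_n$. Thus $P_1$ and $P_n$ commute, and $P_1(1-P_n)$ projects onto the line of $v_0$. This gives $x=p_0=x(\theta)$.

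For the converse, choose a frame of $\psi^\perp$ with $u_1=c_0u_0+s_0e_0$. Once frame $i\ge1$ has been built by (\ref{frames}), equation (\ref{angles}) and $s_{i-1}\ne0$ force $u_{i+1}\perp f_i$. So $u_{i+1}=c_iu_i+s_ie_i$ for a suitable sign of $\theta_i$. Lemma \ref{lconfig} and (\ref{AB}) then give (\ref{closed}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for odd $n$]
Let $n+1=2k$. In any chain with $x>0$, the $k$ angles between consecutive terms of $u_0,u_2,\dots,u_{2k}=-u_0$ add up to at least $\pi$. By (\ref{angles}), they are smaller than $\pi/2$ and their cosines have product $x/(1-x)$. So (\ref{jensen}) gives $x/(1-x)\le\cos^k(\pi/k)$.

For equality, take $\theta_i=\pi/k$ for even $i$ and $\theta_i=0$ for odd $i$. The $u_i$ run along half a great circle, $f_{n+1}=f_0$ and $\omega=0$, so $\theta$ is closed. In the chain of Lemma \ref{lreal}, the vector $f_0$ equals $e_i$ or $f_i$ for each $i$. It is thus a common eigenvector of the $P_i$, orthogonal to $\psi$, and we may restrict the chain to $f_0^\perp$.
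\end{proof}

\section{The problem of an even number of agents}\label{even}

Now $n$ is even, and jumps of two steps no longer lead from $u_0$ to $u_{n+1}$. We take the best closed $\theta$ and show that its Lagrange multipliers define a great circle that crosses every arc of the path. The crossing points then tell us where to apply the triangle inequality in any dimension.

\subsection*{The best closed path}

One step of (\ref{frames}) multiplies the frame by an orthogonal matrix of determinant $-1$ and trace $c_i$. If $N\ge5$ is odd and $c_i=2\cos(\pi/N)-1$, its eigenvalues are $-1$ and $e^{\pm \mathrm i\pi/N}$. So $N$ such steps send the frame to its negative. We call this the \emph{regular path} with $N$ steps.

For $n\ge6$, take $\theta_0=\theta_n=0$ and put the regular path with $n-1$ steps in between. This $\theta$ is closed, and
\begin{equation}\label{apriori}
\Gamma(\theta)=R_{n-2}>\cos^n(2\pi/n),
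\end{equation}
because $2\cos\frac\pi{n-1}-1\ge1-\frac{\pi^2}{(n-1)^2}>1-\frac{18}{n^2}\ge\cos\frac{2\pi}n$. For $n=4$, the chain of \cite{fr} has $(p_i)=\frac1{12}(1,2,4,8,10,11)$, so Lemma \ref{lreal} gives a closed $\theta$. The sets $\{\Gamma\ge\text{const}>0\}$ are compact. Hence $x(\theta)$ has a maximum $x^*$ over closed $\theta$. Fix a maximizer.

Replacing $e_0$ by $-e_0$ and reversing all angles of even index leaves the $u_i$ and $\omega$ unchanged, and reverses $f_{n+1}$. Replacing $f_0$ by $-f_0$ and reversing all angles of odd index leaves the $u_i$, $\omega$ and $f_{n+1}$ unchanged. Both operations preserve (\ref{closed}), so we may assume $\theta_0,\theta_1\ge0$.

Since $x<c_0c_n$, we have $|\omega|<1$. The first and last frames have opposite orientations, so (\ref{closed}) gives
\begin{equation}\label{last}
e_{n+1}=-\rho e_0+\omega f_0,\qquad f_{n+1}=-\omega e_0-\rho f_0,\qquad \rho=\pm\sqrt{1-\omega^2}\ne0 .
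\end{equation}

For $m\in\mathbb R^3$, write
\[
M(a,b)=\det(m,a,b),\qquad \mu_i=M(u_i,e_i),\qquad \tau_i=M(f_i,e_i),\qquad \mu_{-1}=M(u_0,f_0).
\]
By (\ref{frames}), $M(u_i,f_i)=\mu_{i-1}$, and by (\ref{last}), $\tau_{n+1}=\tau_0$. Expanding in frame $i$ gives
\begin{align}
|m|^2&=\mu_{i-1}^2+\mu_i^2+\tau_i^2, \label{norm}\\
\tau_{i+1}+c_i\tau_i&=-s_i\mu_{i-1} &&(0\le i\le n),\label{fwd}\\
\tau_{i-1}+c_{i-1}\tau_i&=-s_{i-1}\mu_i &&(1\le i\le n+1).\label{bwd}
\end{align}

\begin{lemma}\label{lsigns}
At the maximizer, all $\theta_i>0$ and $\rho>0$. There are $m\ne0$ and $\lambda_0,\eta>0$ such that all $\mu_i>0$, all $\tau_i<0$, $\tau_0=-\eta\rho$, and, with $\partial_i=\partial/\partial\theta_i$,
\begin{gather}
\mu_i+\eta\,\partial_i\omega=-\lambda_0\,\partial_ix\qquad(0\le i\le n),\label{lagrange}\\
\mu_0=t_0-\frac{\eta xt_n}{c_0^2},\qquad \mu_i=t_i\quad(0<i<n),\qquad \mu_n=t_n-\frac{\eta xt_0}{c_n^2}.\label{mus}
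\end{gather}
\end{lemma}

\begin{proof}
\emph{Multipliers.} Near the maximizer, (\ref{closed}) is equivalent to the vanishing of $\ip{e_0}{u_{n+1}}$, $\ip{f_0}{u_{n+1}}$ and $\ip{e_0}{f_{n+1}}+\omega$. So there are $\lambda_0,\eta\in\mathbb R$ and $\xi\perp u_0$, not all zero, such that
\[
\lambda_0x+\ip{\xi}{u_{n+1}}+\eta\left(\ip{e_0}{f_{n+1}}+\omega\right)
\]
is stationary. Each vector $z$ of the last frame satisfies $\partial_iz=\ip{u_i}{z}e_i-\ip{e_i}{z}u_i$. Hence (\ref{lagrange}) holds with
\[
m=u_{n+1}\times\xi+\eta\,f_{n+1}\times e_0 ,
\]
and (\ref{last}) gives $\tau_0=-\eta\rho$.

We have $\partial_ix=-x(1-x)t_i$. If $m=0$, then $\eta=0$ and $\xi=0$, so $\lambda_0\neq0$ and all angles vanish. This contradicts (\ref{closed}), so $m\ne0$.

Put $\lambda=x(1-x)(\lambda_0+\eta t_0t_n)$. Then (\ref{lagrange}) says that $\mu_i=\lambda t_i$ for $0<i<n$, that $\mu_0=\lambda t_0-\eta xt_n/c_0^2$, and that $\mu_n=\lambda t_n-\eta xt_0/c_n^2$. If $\lambda=0$, then $m$ is parallel to each of $u_2,\dots,u_{n-1}$. Neighbours have positive inner product, so $u_2=u_{n-1}$. But $\ip{u_0}{u_2}>0>\ip{u_0}{u_{n-1}}$. Thus $\lambda\ne0$, and we rescale the multipliers so that $\lambda=1$. This gives (\ref{mus}).

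\emph{The $\tau_i$ have a common sign.} From (\ref{fwd}) and (\ref{bwd}),
\begin{equation}\label{twostep}
\frac{\tau_{i+1}}{c_i}-\frac{\tau_{i-1}}{c_{i-1}}=t_{i-1}\mu_i-t_i\mu_{i-1}\qquad(1\le i\le n).
\end{equation}
The right side vanishes for $2\le i\le n-1$. For $i=1$ and $i=n$, using $\eta=-\tau_0/\rho$, we get
\[
\frac{\tau_2}{c_1}=\frac{\tau_0}{c_0}\left(1-\frac{xt_1t_n}{\rho c_0}\right),\qquad
\frac{\tau_{n-1}}{c_{n-1}}=\frac{\tau_0}{c_n}\left(1-\frac{xt_{n-1}t_0}{\rho c_n}\right).
\]
The first bracket is positive, because $x\le c_0c_1c_n$ gives
\[
(xt_1t_n/c_0)^2+\omega^2\le s_1^2s_n^2+s_0^2c_1^2s_n^2<1 .
\]
The second is positive by the same argument with the indices reversed. So every $\tau_i$ is a positive multiple of $\tau_0$.

Suppose that $\tau_0=0$. Then $\eta=0$, and $\mu_i=t_i$ for $0\le i\le n$. By (\ref{fwd}), $\mu_{i-1}\mu_i=0$, so by (\ref{norm}) the numbers $|\mu_i|$ alternate between $0$ and $|m|$. As $n$ is even, $|\mu_0|=|\mu_n|\in\{0,|m|\}$. Now $m$, $e_0$ and $f_{n+1}$ lie in the plane $u_0^\perp$, and $\mu_0=M(u_0,e_0)$, $\mu_n=-M(u_0,f_{n+1})$. So $e_0$ and $f_{n+1}$ are both parallel or both perpendicular to $m$. This gives $|\omega|=1$, which is false. Hence $\tau_0\ne0$.

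\emph{The remaining signs.} The right sides of (\ref{fwd}) and (\ref{bwd}) are now all nonzero, with the sign of $\tau_0$. One of them is $-s_0t_1\le0$. So all $\tau_i<0$, $s_0>0$, and all the products $s_i\mu_{i-1}$ and $s_{i-1}\mu_i$ are positive. In particular $\mu_1=t_1>0$, and then $\mu_0>0$. Induction gives $s_0,\dots,s_n>0$ and $\mu_{-1},\dots,\mu_{n+1}>0$.

By (\ref{last}), $\rho\mu_0=\mu_{n+1}+\omega\mu_{-1}>0$. So $\rho>0$ and $\eta>0$. Finally, $\mu_0>0$ means that $\eta\omega<s_0^2<1$, and therefore $x\lambda_0=1/(1-x)-\eta\omega>0$.
\end{proof}

\subsection*{No dimension does better}

Take any configuration with positive angles, and numbers $\ell_i\in(0,\theta_i)$. Put $\ell_i'=\theta_i-\ell_i$ and mark on each arc the point
\[
z_i=\cos\ell_i\,u_i+\sin\ell_i\,e_i=\cos\ell_i'\,u_{i+1}-\sin\ell_i'\,f_{i+1}.
\]
Set $z_{n+1}=-z_0$, and define $h_i\in(0,\pi)$ by
\[
\cos h_i=\cos\ell_i'\cos\ell_{i+1}\quad(i<n),\qquad \cos h_n=\cos\ell_n'\cos\ell_0-\omega\sin\ell_n'\sin\ell_0 .
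\]
For $i<n$, the angle between $z_i$ and $z_{i+1}$ is $h_i$. For $i=n$ it is at most $h_n$, since $\ip{e_0}{f_{n+1}}\ge-\omega$, and it equals $h_n$ for a closed path. The triangle inequality gives
\begin{equation}\label{length}
H(\theta,\ell):=h_0+\dots+h_n\ge\pi .
\end{equation}

\begin{lemma}\label{lupper}
Every configuration has $p_0\le x^*$.
\end{lemma}

\begin{proof}
We first work at the maximizer. We have $\tau_i=\ip{m}{u_i}\det(u_i,f_i,e_i)$, and the determinant alternates in sign. By Lemma \ref{lsigns}, so does $\ip m{u_i}$. Each arc therefore crosses the equator $m^\perp$ at an interior point. Choose $\ell_i$ so that $z_i$ is this point.

\emph{Equality holds in (\ref{length}).} Along arc $i$, traversed at unit speed, $\det(m,z,\dot z)=\mu_i>0$. So the longitude about $m$ increases along every arc, and also along the negative of arc $0$. Between $z_i$ and $u_{i+1}$ it increases by less than $\pi/2$, since this piece stays at distance less than $\pi/2$ from the equatorial point $z_i$. The same holds between $u_{i+1}$ and $z_{i+1}$. The increase from $z_i$ to $z_{i+1}$ thus lies in $(0,\pi)$ and equals $h_i$. Hence $H$ is an odd multiple of $\pi$.

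If $H\ge3\pi$, then $h_0+\dots+h_{n-1}>2\pi$. These terms are smaller than $\pi/2$, so $n\ge6$. Since $c_i\le\cos\ell_i\cos\ell_i'$, (\ref{jensen}) gives
\[
\Gamma(\theta)\le\prod_{i<n}\cos h_i\le\cos^n(2\pi/n).
\]
By (\ref{apriori}), this contradicts maximality. So $H=\pi$.

\emph{The gradient of $H$.} We have just seen that $z_{i+1}=\cos h_i\,z_i+\sin h_i\,(m\times z_i)/|m|$. Increasing $\ell_i'$ moves $z_i$ backwards along its arc, so $\partial h_i/\partial\ell_i'=\mu_i/|m|$ at fixed $\omega$. Computing $|\det(z_n,z_0,u_0)|$ in two ways gives
\[
\rho\sin\ell_n'\sin\ell_0=\frac{|\tau_0|}{|m|}\sin h_n,\qquad\text{so that}\qquad
\frac{\partial h_n}{\partial\omega}=\frac{\sin\ell_n'\sin\ell_0}{\sin h_n}=\frac{\eta}{|m|}.
\]
Keeping $\ell$ fixed and using (\ref{lagrange}), we obtain
\begin{equation}\label{grad}
\nabla_\theta H=-\frac{\lambda_0}{|m|}\nabla_\theta x .
\end{equation}

\emph{Comparison.} Take any other configuration. Form the direct sum of its vectors, multiplied by $\sqrt\varepsilon$, with those of the maximizer, multiplied by $\sqrt{1-\varepsilon}$. The result satisfies (\ref{config}), and its numbers $p_i(\varepsilon)$ are affine in $\varepsilon$. The maximizer has all its angles in $(0,\pi/2)$, so by (\ref{angles}) the angles $\theta(\varepsilon)$ are differentiable at $0$, and $\theta_i(\varepsilon)>\ell_i$ for small $\varepsilon$. By (\ref{length}), $H(\theta(\varepsilon),\ell)\ge\pi=H(\theta(0),\ell)$. By (\ref{grad}) and $\lambda_0>0$, the derivative of $x(\theta(\varepsilon))=(1-\varepsilon)x^*+\varepsilon p_0$ at $0$ is at most zero.
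\end{proof}

Lemmas \ref{lconfig}, \ref{lreal} and \ref{lupper} show that $\gamma_n=x^*$, and that this value is attained in $\mathbb R^4$. It remains to prove (b) and (c).

\begin{proof}[Proof of Theorem \ref{main}(b)]
The regular path with $N=n+1$ steps has $u_{n+1}=-u_0$ and $\ip{e_0}{f_{n+1}}=0\ge-\omega$. Defining the $v_i$ as in Lemma \ref{lreal}, we get a configuration with $p_0/(1-p_0)=R_n$. Lemma \ref{lupper} gives $R_n\le\Gamma_n$.

At the maximizer we therefore have $-\log\Gamma=O(1/n)$, and in particular all angles tend to zero uniformly. For $2\le i\le n-1$, (\ref{fwd}) and Lemma \ref{lsigns} give $|\tau_i|\le t_{i-1}t_i$, so by (\ref{norm})
\[
1+|m|^2\le(c_{i-1}c_i)^{-2}.
\]
Multiplying over $i=2,4,\dots,n-2$ shows that $|m|=O(1/n)$. As $\rho\to1$, also $\eta=|\tau_0|/\rho=O(1/n)$. By (\ref{mus}), all angles are $O(1/n)$.

Now apply (\ref{length}) with $\ell_i=\theta_i/2$. Let $h_n^\circ$ be the value of $h_n$ with $\omega$ replaced by $0$. For large $n$ we have $\theta_0/2\le h_n^\circ\le h_n<\pi/2$, and the mean value theorem gives
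\[
h_n-h_n^\circ\le\omega\sin(\theta_n/2)=:\varepsilon_n=O(n^{-3}).
\]
H\"older's inequality, followed by (\ref{jensen}) for $h_0,\dots,h_{n-1},h_n^\circ$, yields
\[
\left(\frac{1+\Gamma_n^{1/N}}2\right)^N\le\prod_{i=0}^n\frac{1+c_i}2=\prod_{i=0}^n\cos^2\frac{\theta_i}2\le\cos^N\frac{\pi-\varepsilon_n}{N}.
\]
Hence $\Gamma_n\le\left(2\cos\frac{\pi-\varepsilon_n}N-1\right)^N=R_n+O(n^{-4})$.

For the last claim, (\ref{twostep}) shows that $K=\tau_i\tau_{i+1}/c_i$ is the same for all $1\le i\le n-1$. From $\mu_{i+1}=c_i\mu_{i-1}-s_i\tau_i$ and (\ref{fwd}),
\[
\mu_{i-1}\mu_{i+1}-\tau_i\tau_{i+1}=c_i(\mu_{i-1}^2+\tau_i^2)=c_i(|m|^2-\mu_i^2).
\]
So $t_{i-1}t_{i+1}/c_i+t_i^2=|m|^2+K$ for $2\le i\le n-2$. Our maximizer was arbitrary up to changes of sign, so the claim holds for all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
In suitable local bases, a ladder \cite{ladder} has $\psi\propto|00\rangle+b|11\rangle$ with $0<b<1$. The projector $P_i$ acts on the first qubit for odd $i$ and on the second for even $i$, and projects onto $|0\rangle+ab^i|1\rangle$, where $a>0$. The vectors $P_1(1-P_n)\psi$, $P_1P_n\psi$ and $(1-P_1)(1-P_n)\psi$ are nonzero, so $x,\theta_0,\theta_n>0$.

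Put $T_i=a^2b^{2i}$, $D_i=1+T_i$ and $\kappa=(1-b^2)(1-b^4)/b^2$. Then $r_i^2=D_{i+1}/(b^2D_{i-1})$ for $1\le i\le n$, and for $0<i<n$
\[
c_i^2=\frac{D_iD_{i+1}}{D_{i-1}D_{i+2}},\qquad t_i^2=\frac{\kappa T_i}{D_iD_{i+1}}>0 .
\]
It follows that $t_{i-1}t_{i+1}/c_i=t_i^2$ for $2\le i\le n-2$. If the ladder were optimal, Lemma \ref{lreal} and part (b) would give $t_2=t_3=t_4$. But $T_2,T_3,T_4$ are distinct, and the function $T/((1+T)(1+b^2T))$ takes each value at most twice.
\end{proof}

\section{What the announcement must reveal}\label{info}

We now turn to the change of state on which Bernal's objection rests.

\begin{proof}[Proof of Theorem \ref{second}]
Assume $x>0$. By (\ref{config}), $\ip{w_i}{w_j}=q_j$ for $i\le j\le i+2$, so the angle between these two vectors has cosine $\sqrt{q_j/q_i}$. Also $\ip{w_2}{w_{n+1}}=\ip{\psi-v_2}{v_0}=0$. Go from index $2$ to index $n+1$ in $k$ jumps of size at most two. The $k$ angles add up to at least $\pi/2$, and their cosines have product $\sqrt{q_{n+1}/q_2}=\sqrt{x/\delta}$. Now (\ref{jensen}) gives the inequality.

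For optimality, note that (\ref{angles}) gives
\[
\frac x\delta=\frac{p_{n+1}}{p_2}\prod_{i=2}^nc_i^2\ \ge\ \prod_{i=2}^nc_i^2 .
\]
By Lemma \ref{lreal}, it suffices to find closed $\theta$ for which the last product is at least $\cos^{2k}(\pi/2k)$ minus an arbitrarily small amount.

If $n=2k+1$, take $\theta_i=0$ for odd $i$, $\theta_2=\theta_4=\dots=\theta_{2k}=\beta$ and $\theta_0=\pi-k\beta$, with $\beta$ slightly larger than $\pi/2k$. This is closed, as in section \ref{proof}, and the product is $\cos^{2k}\beta$.

If $n=2k$, take
\[
\theta_2=\beta,\qquad\theta_3=\varepsilon>0,\qquad \theta_4=\theta_6=\dots=\theta_n=\pi/n,
\]
and $\theta_i=0$ for odd $i\ge5$. Put $\Theta=\pi/2-\pi/n$, and run (\ref{frames}) in both directions from a fixed frame $(u_2,e_2,f_2)$. We get
\begin{gather*}
u_{n+1}=\cos\Theta\,u_4+\sin\Theta\,f_3,\qquad f_{n+1}=-\sin\Theta\,u_4+\cos\Theta\,f_3,\\
u_1=c_1u_2-s_1f_2,\qquad u_0=c_0u_1-s_0e_2 .
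\end{gather*}
The condition $u_0=-u_{n+1}$ becomes
\begin{gather*}
c_0c_1=\sin\Theta\sin\beta-\cos\Theta\cos\varepsilon\cos\beta,\qquad c_0s_1=\cos\Theta\sin\varepsilon,\\
s_0=\cos\Theta\cos\varepsilon\sin\beta+\sin\Theta\cos\beta .
\end{gather*}
These equations determine $\theta_0,\theta_1\in(0,\pi/2)$ continuously for $\beta_\varepsilon<\beta<\pi/2$, where $\tan\beta_\varepsilon=\cos\varepsilon\tan(\pi/n)$. It remains to find a zero of
\[
G=\ip{e_0}{f_{n+1}}+\omega=\ip{u_1}{f_{n+1}}/s_0+\omega,\qquad\text{where }0\le\omega\le\sin(\pi/n).
\]
As $\beta$ decreases to $\beta_\varepsilon$, $u_1\to-f_2$ and $\ip{u_1}{f_{n+1}}\to\sin\Theta\sin\varepsilon$, so $G$ is eventually positive. At a fixed $\beta_1\in(\pi/n,\pi/2)$, the first term of $G$ tends to $-1$ as $\varepsilon\to0$, so $G$ is eventually negative. For small $\varepsilon$ there is thus a zero with $\beta<\beta_1$. The product is then at least $\cos^2\beta_1\cos^2\varepsilon\cos^{n-2}(\pi/n)$. Let $\varepsilon\to0$ and then $\beta_1\to\pi/n$.
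\end{proof}

Let $L$ be any subsystem on which $P_2$ acts, such as the laboratory of $F$ in \cite{fr}. Before the announcement, the state of $L$ gives $P_2$ probability $1-\delta$. The conditional state gives it probability $1$. The trace distance between the two states is therefore at least $\delta$, and so at least $x/\cos^{2k}(\pi/2k)$. For four agents it is at least $4x$, whatever the state, the measurements and the size of the laboratories. The effect noticed by Bernal is present in every chain that produces a contradiction.

A change of state is not enough by itself. If all the $P_i$ commute, as in Bernal's example of a qubit whose preparation is later disclosed, then $\delta$ can be close to $1$ while $x=0$. Nor do our results decide whether the disputed step is a gap in the proof of \cite{fr} or a legitimate use of assumption C. On either reading, an agent who trusts a chain of length $n$ is refuted with probability at most $\gamma_n$, and some experiment refutes her with exactly that probability.

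\end{document}
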